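\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\R}{{\mathbb R}}

\newtheorem{thh}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Sharp Thresholds for Smooth Shock Profiles\\ in Radiating Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which shock waves of a perfect gas coupled with non equilibrium
radiation have a smooth profile. For every adiabatic constant $\gamma>1$ and
every amplitude, we give a necessary and sufficient condition for the profile
to be continuous. We also find its exact H\"older exponent, unless it is
analytic, which is exceptional. For $\gamma\le 5/3$ and any upstream state, the
profile is $C^2$ if and only if the Mach number lies below a critical value.
This property holds precisely for $\gamma\le\gamma_c$, where
$5/3<\gamma_c<1.68$. For $\gamma\ge2$, very strong shocks are smooth again.
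\end{abstract}

\section{Introduction and main results}

An inviscid gas that exchanges energy with a radiation field can be described,
in one space dimension, by the system
\begin{equation}
\label{euler}
\begin{cases}
\partial_t \rho +\partial_x (\rho u) =0 ,\\
\partial_t (\rho u) +\partial_x (\rho u^2+P)=0 ,\\
\partial_t (\rho E) +\partial_x (\rho E u +P u +q) =0 .
\end{cases}
\end{equation}
Here $\rho$, $u$, $\theta$ are the density, velocity and temperature,
$E=e+u^2/2$, and $P=R\rho\theta=(\gamma-1)\rho e$ with $\gamma>1$. The sound
speed is $c=\sqrt{\gamma R\theta}$. The radiative energy $n$ and heat flux $q$
are given by
\begin{equation}
\label{rad}
n(t,x)=\frac12\int_\R {\rm e}^{-|x-x'|}\,\theta(t,x')^4\,dx' ,\qquad
q=-\partial_x n ,
\end{equation}
so that $-\partial_{xx}n+n=\theta^4$. A derivation of the model can be found in
\cite{LCG}.

Consider a Lax shock of the Euler equations, with speed $\sigma$ and end states
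$(\rho_\pm,u_\pm,e_\pm)$. By symmetry we may take it to be a $1$-shock. It is
then determined by its upstream state $(\rho_-,u_-,e_-)$ and its Mach number
$M=(u_--\sigma)/c_->1$. A \emph{shock profile} is a weak solution
$(\rho,u,e)(x-\sigma t)$ of \eqref{euler}, \eqref{rad} that tends to the end
states at $\pm\infty$, and is continuous except for finitely many entropic
jumps. Our question is the following: for which shocks is the profile
continuous, and how smooth is it in that case?

After the formal study of Heaslet and Baldwin \cite{HB}, Lin, Coulombel and
Goudon \cite{LCG} proved that for
\[
1<\gamma<\gamma_0:=\frac{\sqrt7+1}{\sqrt7-1}\simeq 2.215 ,
\]
shocks of strength at most $\delta_n$ have a $C^{n+2}$ profile, for some
unspecified $\delta_n>0$. Lattanzio, Mascia and Serre \cite{LMS1,LMS2} treated
small shocks for general systems; see also the recent work of Cheng and Eun
\cite{CE}, where $\gamma>1$ is arbitrary. Discontinuous profiles for a class of
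large shocks were constructed in \cite{CGLL}. The closest work to ours is that
of Mascia \cite{Mas}. He proved that every shock has a profile, unique up to
translation, with at most one jump. He also gave two sufficient conditions for
the jump to be present, which we recall below. These results provide smoothness
for small shocks only, and do not locate the transition. (Continuous waves are
also the subject of \cite{Bor}, which we have not been able to consult.) More is
known for the scalar model $u_t+uu_x+q_x=0$, $-q_{xx}+q+u_x=0$, studied in
\cite{ST,KN}. Kawashima and Nishibata \cite{KN} showed that its profile jumps
when $|u_+-u_-|>\sqrt2$, and is $C^k$ when $|u_+-u_-|<2\sqrt{2k}/(k+1)$.

Our first result is the optimal form of \cite[Theorem 1]{LCG}.

\begin{thh}
\label{critical}
There is a number $\gamma_c\in(5/3,\,1.68)$ with the following properties.
\begin{itemize}
\item[(i)] Let $1<\gamma\le\gamma_c$. For each upstream state there are numbers
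$1<M_2\le M_0<\infty$ such that the profile is continuous if and only if
$M\le M_0$, and is $C^2$ if and only if $M<M_2$.
\item[(ii)] Let $\gamma>\gamma_c$. There are two shocks with the same upstream
state such that the stronger one has a $C^2$ profile and the weaker one does not.
\item[(iii)] Let $\gamma\ge2$ and $k\ge1$. For each upstream state, the profile
is $C^k$ for all sufficiently large $M$. If $\theta_-^4/(P_-c_-)$ exceeds a
constant depending on $\gamma$ and $k$, the profile is $C^k$ for all $M>1$.
\end{itemize}
\end{thh}

Part (i) covers monatomic, diatomic and polyatomic gases. The theorem rests on a
criterion that is valid for all $\gamma$ and $M$. We measure the strength of the
shock by $\alpha\in(0,1)$, an increasing function of $M$, and the effect of
radiation by $\lambda>0$:
\begin{equation}
\label{param}
\begin{gathered}
\alpha=\frac{\gamma(M^2-1)}{\gamma M^2+1},\qquad
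\lambda=\frac{B}{m(\alpha)},\\
B=\frac{4(\gamma-1)^2}{\gamma+1}\,\frac{\theta_-^4}{P_-c_-},\qquad
m(\alpha)=\alpha\Big(1+\frac\alpha\gamma\Big)^{7/2}(1-\alpha)^{5/2}.
\end{gathered}
\end{equation}
The number $B$ depends only on $\gamma$ and the upstream state, and takes all
positive values. We introduce the polynomials
\begin{gather*}
T(x)=\Big(1+\frac x\gamma\Big)(1-x),\qquad
g(y)=\frac{\gamma\,\big(1-T(\alpha y)^4\big)}{4(\gamma-1)\,\alpha},\\
G_\flat(z)=g(z),\qquad G_\sharp(z)=-g(-z),\qquad r(z)=\frac{z(1-z^2)}{2}.
\end{gather*}
Note that $g(0)=0$ and $g'(0)=1$. For a function $G$ that is positive on $(0,1]$,
set
\begin{equation}
\label{minmax}
\Lambda[G]=\inf_{V}\ \operatorname*{ess\,sup}_{0<z<1}\
\frac1{G(z)}\Big(V(z)+\frac{r(z)}{V'(z)}\Big),
\end{equation}
where $V$ ranges over Lipschitz functions on $[0,1]$ with $V(0)=0$ and $V'>0$
a.e. If $G$ is not positive on $(0,1]$, set $\Lambda[G]=+\infty$. Finally, let
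\[
\Lambda_*=\Lambda_*(\gamma,\alpha)
=\max\big\{\Lambda[G_\flat],\Lambda[G_\sharp]\big\}.
\]

\begin{thh}
\label{continuous}
For all $\gamma>1$ and all shocks, the profile is continuous if and only if
$\lambda\ge\Lambda_*$. One has $\Lambda_*\ge\sqrt2$, and $\Lambda_*$ is finite if
and only if $\alpha<\gamma-1$. Moreover,
\[
\Lambda_*=\sqrt2\quad\text{if}\quad
\alpha\le\min\Big\{\frac{\gamma-1}4,\frac{\gamma}{6(\gamma-1)}\Big\},
\]
and $\Lambda_*\le3/2$ if $\gamma\le\gamma_0$ and $\alpha\le(\gamma-1)/2$.
\end{thh}

In this notation, the two conditions of \cite{Mas} for a jump are
$\alpha\ge\gamma-1$ and $\lambda<\sqrt2$. They do not detect all discontinuous
profiles: we shall see that, for $\gamma<2$, $\Lambda_*$ tends to infinity as
$\alpha$ increases to $\gamma-1$.

The next result gives the regularity. For $\lambda\ge\sqrt2$, define $\nu\ge1$ by
\[
\lambda=\frac{\nu+1}{\sqrt{2\nu}} .
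\]
For non integer $s$, $C^s$ denotes the local H\"older class.

\begin{thh}
\label{regularity}
Let $\gamma>1$.
\begin{itemize}
\item[(i)] If $\lambda>\Lambda_*$, the profile is $C^s$ for all $s<\nu$, and for
$s=\nu$ when $\nu$ is not an integer. It is $C^s$ for no other value of $s$,
unless it is real analytic.
\item[(ii)] If $\lambda=\Lambda_*$, the profile is either real analytic, or $C^s$
for no $s>1$.
\item[(iii)] If $\gamma<\gamma_0$, the profile is $C^2$ if and only if
$\lambda>\max\{\Lambda_*,3/2\}$.
\end{itemize}
\end{thh}

Thus the critical Mach numbers of Theorem \ref{critical} correspond to the roots
$\alpha$ of $m\,\Lambda_*=B$ and of $m\max\{\Lambda_*,3/2\}=B$. When
$B\le\frac32m(\frac{\gamma-1}2)$, the second equation is simply
$m(\alpha)=2B/3$, with $\alpha\le(\gamma-1)/2$.

The analytic alternative is rare, but it cannot be removed from the statement.

\begin{thh}
\label{analytic}
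\begin{itemize}
\item[(i)] For fixed $\gamma$ and $\alpha$, the values of $\lambda$ for which the
profile is analytic have no accumulation point in $(\Lambda_*,\infty)$.
\item[(ii)] For fixed $\gamma<2$ and a fixed upstream state, the values of
$\alpha$ for which the profile is analytic have no accumulation point in the open
set where $\lambda>\Lambda_*$.
\item[(iii)] For each $\alpha$ close enough to $1$, there are
$\gamma\in[\gamma_0,5/2]$ and an upstream state for which the profile is analytic.
\end{itemize}
\end{thh}

Fix $\gamma<2$ and an upstream state, and let $\alpha_k$ be the largest number
such that the profile is $C^k$ for all $\alpha<\alpha_k$. Since $m(\alpha)\sim
\alpha$ near $0$, Theorems \ref{continuous}--\ref{analytic} show that for large
$k$, $\alpha_k$ is the smallest root of $m(\alpha)=B\sqrt{2k}/(k+1)$. Hence
$\alpha_k\sim B\sqrt{2/k}$, and the best constants $\delta_n$ in
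\cite[Theorem 2]{LCG} are of exact order $n^{-1/2}$. We do not know whether
analytic profiles occur for $\gamma<2$, and we have no closed form for $\gamma_c$,
or for $\Lambda_*$ in general.

We use the reduced system of \cite{Mas}, and remove its singularity as in
\cite{KN,LCG}. That the orbits depend monotonically on a parameter at fixed Mach
number was observed in \cite{Mas}. The resulting equation is that of a
Fisher--KPP front with convection, see \cite{GK}. Formula \eqref{minmax} is
modeled on the Hadeler--Rothe formula \cite{HR} for the minimal speed, and our
lower bound on that of Benguria and Depassier \cite{BD}. Theorem \ref{continuous}
is proved in Section \ref{sec:cont}, Theorems \ref{regularity} and \ref{analytic}
in Section \ref{sec:reg}, and Theorem \ref{critical} in Section \ref{sec:mach}.
Some elementary inequalities are collected in Appendix \ref{app}.

\section{Existence of continuous shock profiles}
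\label{sec:cont}

We first reduce the problem to a planar system. We then derive the continuity
criterion from a proposition on an auxiliary system, prove that proposition, and
finally estimate $\Lambda_*$. Throughout,
\[
b=\gamma-1,\qquad \beta=\frac\alpha b,\qquad \tau=\frac{b^2}\gamma .
\]
The number $\tau$ increases with $\gamma$, and equals $2/3$ at $\gamma=\gamma_0$.

\subsection{Reduction of the traveling wave equation}

Let $\xi=x-\sigma t$ and $v=u-\sigma$. As in \cite[Section 2.2]{LCG}, one
integration of \eqref{euler} gives constants $j,C_1>0$ such that
\[
\rho v=j,\qquad R\theta=(C_1-v)v,\qquad
q=\frac{j(\gamma+1)}{2b}(v-v_-)(v-v_+),
\]
and $v_-+v_+=2\gamma C_1/(\gamma+1)$. Since $M^2=v_-/(\gamma(C_1-v_-))$, the
unknown $y$ defined by
\[
v=\frac{C_1}{\gamma+1}\,(\gamma+\alpha y)
\]
tends to $\pm1$ as $\xi\to\mp\infty$. The flow is supersonic for $y>0$ and
subsonic for $y<0$. We have
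\[
\theta=\theta_0T(\alpha y),\qquad q=\kappa\,\frac{y^2-1}2,\qquad
\theta_0=\frac{\gamma C_1^2}{R(\gamma+1)^2},\qquad
\kappa=\frac{\alpha^2jC_1^2}{\gamma^2-1}.
\]
With $N=(n-\theta_0^4)/\kappa$, the equations $q'=\theta^4-n$ and $n'=-q$ become
\begin{equation}
\label{ode}
\Big(\frac{y^2}2\Big)'=-\lambda g(y)-N,\qquad N'=\frac{1-y^2}2 ,
\end{equation}
where $\lambda=4b^2\theta_0^3/((\gamma+1)Rj\alpha)$. This is the number in
\eqref{param}, because $\theta_0=\theta_-/T(\alpha)$, $j=\rho_-c_-M$ and
$M^2=(1+\alpha/\gamma)/(1-\alpha)$.

The functions $N$ and $y^2$ are continuous, and an entropic jump takes $y$ from a
value $z>0$ to $-z$. Conversely, such a solution of \eqref{ode}, with $|y|\le1$,
$y(\mp\infty)=\pm1$ and $N$ bounded, gives a profile. The profile has the same
regularity as $y$.

\subsection{Matching of two half-orbits}

Where $y>0$, set $(z,U)=(y,-N)$ and $G=G_\flat$. Where $y<0$, set $(z,U)=(-y,N)$
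and $G=G_\sharp$. In both cases the change of variable $d\xi=y\,d\eta$ turns
\eqref{ode} into
\begin{equation}
\label{aux}
\frac{dz}{d\eta}=U-\lambda G(z),\qquad \frac{dU}{d\eta}=-r(z).
\end{equation}
For $\lambda\ge\sqrt2$, let $\mu_1\le\mu_2$ be the roots of
$\mu^2-\lambda\mu+1/2=0$. Then $\nu=\mu_2/\mu_1$.

\begin{prop}
\label{half}
Let $G=G_\flat$ or $G_\sharp$, and $\lambda>0$.
\begin{itemize}
\item[(a)] The point $(1,\lambda G(1))$ is a saddle of \eqref{aux}. On one branch
of its unstable manifold, $z>1$ and $U>\lambda G(1)$. Until it reaches $z=0$, the
other branch is the graph of an increasing function $U\in C([0,1])$ such that
\begin{equation}
\label{eqU}
U<\lambda G,\quad (\lambda G-U)\,U'=r\quad\text{on }(0,1),\qquad U(0)\le0 .
\end{equation}
\item[(b)] $\Lambda[G]\ge\sqrt2$, and $U(0)=0$ if and only if
$\lambda\ge\Lambda[G]$.
\item[(c)] In that case $U\in C^1([0,1])$, with $U'(0)=\mu_1$ if
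$\lambda=\Lambda[G]$, and $U'(0)=\mu_2$ if $\lambda>\Lambda[G]$.
\end{itemize}
\end{prop}

We denote the two functions by $U_\flat$ and $U_\sharp$. Granting the proposition,
we prove the criterion of Theorem \ref{continuous}. The argument also recovers
the existence and uniqueness result of \cite{Mas}.

Consider any profile, and suppose that $y(\xi_0)=0$. Then $y^2$ is $C^1$ near
$\xi_0$ and has a minimum there, so $N(\xi_0)=0$ and $N'(\xi_0)=1/2$. Near
$\xi_0$, therefore, $N$ has the sign of $\xi-\xi_0$, and $y$ has no other zero.
If $y$ were positive just after $\xi_0$, then \eqref{ode} would give $(y^2)'<0$
there, which is absurd. Likewise, $y$ cannot be negative just before $\xi_0$. So
at every zero, as at every jump, $y$ passes from positive to negative values.
After a translation, $y>0$ for $\xi<0$ and $y<0$ for $\xi>0$.

Each half of the profile tends to the saddle of \eqref{aux} as $\eta\to-\infty$,
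and so lies on its unstable manifold. At $\xi=0$ the two halves have the same
value $z_*$ of $z$, and opposite values of $U$. Now
\[
G_\flat(1)+G_\sharp(1)=g(1)-g(-1)>0 ,
\]
because $T(-\alpha)>T(\alpha)>0$. By (a), this excludes $z_*\ge1$, and
\[
U_\flat(z_*)+U_\sharp(z_*)=0 .
\]
The function $U_\flat+U_\sharp$ is increasing, nonpositive at $0$ and positive at
$1$. It has exactly one zero $z_*\in[0,1)$, so the profile is unique.

Conversely, the parts $z>z_*$ of the two graphs can be joined into a profile.
Indeed $|d\xi|=z\,|dz|/(\lambda G-U)$, so $z_*$ is reached at a finite value of
$\xi$; when $z_*=0$ this follows from (c). The profile is continuous if and only
if $z_*=0$, that is, $U_\flat(0)=U_\sharp(0)=0$. By (b), this means
$\lambda\ge\Lambda_*$.

\subsection{Proof of Proposition \ref{half}}

We call $V$ a \emph{barrier at level $\lambda$} if it is Lipschitz on $[0,1]$,
$V(0)=0$, $V'>0$ a.e., and
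\begin{equation}
\label{barrier}
V+\frac r{V'}\le\lambda G\quad\text{a.e.}
\end{equation}
Thus $\Lambda[G]$ is the infimum of the levels at which a barrier exists. When
$G>0$ on $(0,1]$, the function $V=z$ shows that $\Lambda[G]$ is finite.

\medskip
\noindent\underline{Step 1}: the unstable manifold. The Jacobian determinant of
\eqref{aux} at $(1,\lambda G(1))$ is $-1$, and the unstable direction is not
vertical. Put $p=\lambda G-U=-dz/d\eta$. Near the saddle, $p$ has the sign of
$1-z$ on the unstable manifold. Since $dp/d\eta=r(z)$ when $p=0$, this sign
persists as long as $z>0$. On the branch $z>1$, both $z$ and $U$ therefore
increase with $\eta$. On the other branch they decrease. There $z$ cannot have a
positive limit, since $p$ would then tend to $+\infty$. We get a solution of
\eqref{eqU} on $(0,1)$. It is bounded, because $U'\le r$ wherever $p\ge1$. This
proves (a). By the unstable manifold theorem with parameters, $U(z)$ depends
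analytically on $(\gamma,\alpha,\lambda)$ for each $z\in(0,1)$.

The Jacobian matrix at the origin has characteristic polynomial
$X^2+\lambda X+1/2$. If $U(0)=0$, the orbit tends to the origin within the
half-plane $z>0$. The origin is then not a focus, so $\lambda\ge\sqrt2$, and the
orbit is tangent to an eigendirection. Hence $U/z$ tends to $\mu_1$ or $\mu_2$.
By \eqref{eqU} and $\mu_1\mu_2=1/2$, $U'$ has the same limit. So
$U\in C^1([0,1])$, and $U$ is itself a barrier.

\medskip
\noindent\underline{Step 2}: comparison. Let $V$ be Lipschitz with $V'>0$ a.e.
\begin{itemize}
\item[(C1)] If \eqref{barrier} holds on $(0,z_1)$ and $V(z_1)\le U(z_1)$, then
$V\le U$ on $[0,z_1]$.
\item[(C2)] If the reverse inequality holds on $(z_2,1)$ and $V(1)\ge U(1)$, then
$V\ge U$ on $[z_2,1]$.
\end{itemize}
In the first case, $V'\ge r/(\lambda G-V)>U'$ a.e. on the set where $V>U$. A
positive gap $V-U$ would thus persist up to $z_1$. The second case is symmetric.
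Since a barrier satisfies $V(1)\le\lambda G(1)=U(1)$, every barrier lies below
$U$.

Consequently, $U(0)=0$ if and only if a barrier exists at level $\lambda$. A
barrier can exist only if $G>0$ on $(0,1]$, and it remains a barrier at all
higher levels. So $U(0)=0$ for $\lambda>\Lambda[G]$, and $U(0)<0$ for
$\lambda<\Lambda[G]$. Letting $\lambda$ decrease to $\Lambda[G]$, we find that
$U\ge0$ on $(0,1)$ at $\lambda=\Lambda[G]$ too. This proves (b).

\medskip
\noindent\underline{Step 3}: the slope at the origin. Let $\lambda>\Lambda[G]$.
The solution at level $\Lambda[G]$ is a barrier at level $\lambda$, so
$U'(0)\ge\mu_1(\Lambda[G])>\mu_1(\lambda)$. Hence $U'(0)=\mu_2$.

Conversely, suppose that $U(0)=0$ and $U'(0)=\mu_2>\mu_1$. Choose
$\mu\in(\mu_1,\mu_2)$, so that $\mu+1/(2\mu)<\lambda$. Take $z_1$ small, and then
$\lambda'<\lambda$ close to $\lambda$. At level $\lambda'$, the function $V=\mu z$
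satisfies \eqref{barrier} on $(0,z_1)$, and $U(z_1)>\mu z_1$. By (C1), $U(0)=0$
at level $\lambda'$. Thus $\lambda>\Lambda[G]$, which completes the proof.
\qed

\subsection{Estimates of the threshold}

By \eqref{minmax}, $0<G_2\le CG_1$ implies $\Lambda[G_1]\le C\Lambda[G_2]$. In
particular, $\Lambda[G_\flat]$ and $\Lambda[G_\sharp]$ are continuous functions
of $(\gamma,\alpha)$ where they are finite. Define
\begin{equation}
\label{defJ}
J[G]=\int_0^1G(z)\,\frac{1+z}{2z^{3/2}}\,dz ,\quad\text{so that}\quad
J[z^{k+1}]=\frac1{2k+1}+\frac1{2k+3}.
\end{equation}

\begin{lemm}
\label{bounds}
\begin{itemize}
\item[(a)] Suppose that $G\ge z(1-az)$ with $0\le a<1$. Then
$\Lambda[G]\le\sqrt2$ if $a\le1/4$, and
$\Lambda[G]\le\frac32\big((1+2a)(1-a)\big)^{-1/2}$ if $a\ge1/4$.
\item[(b)] If $G=G_\flat$ or $G_\sharp$ is positive on $(0,1]$, then
\[
\Lambda[G]\,J[G]\ge\frac85,\qquad
\Lambda[G]^2\,G(1)\ge\int_0^1\frac rG\,dz .
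\]
\end{itemize}
\end{lemm}

\begin{proof}
For $V=Az(1+z/2)$ we have $V+r/V'=z\big(A(1+z/2)+(1-z)/(2A)\big)$. This is a
barrier as soon as $A+1/(2A)\le\lambda$ and $3A/2\le\lambda(1-a)$. To get (a),
take $A^2=1/2$ in the first case and $A^2=(1-a)/(1+2a)$ in the second.

For (b), let $U$ be the solution at level $\lambda=\Lambda[G]$, and let
$\phi=(1-z)z^{-1/2}$. An integration by parts gives
\[
\lambda J[G]=-\int_0^1\Big(U+\frac r{U'}\Big)\phi'
=\int_0^1\Big(U'\phi+\frac{r|\phi'|}{U'}\Big)
\ge2\int_0^1\sqrt{r\phi|\phi'|}=\int_0^1\frac{1-z^2}{\sqrt z}\,dz=\frac85 .
\]
The last inequality of the lemma follows from $\lambda G(1)=\int_0^1U'$ and
$U'\ge r/(\lambda G)$.
\end{proof}

Let $S(t)=((1+t)^4-1)/(4t)=1+\frac32t+t^2+\frac14t^3$. Since
$T(-\alpha z)=1+\tau\beta z(1-\beta z)$, we have
\begin{equation}
\label{defPhi}
G_\sharp(z)=z\,\Phi(\beta z),\qquad \Phi(s)=(1-s)\,S\big(\tau s(1-s)\big).
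\end{equation}
So $G_\sharp>0$ on $(0,1]$ exactly when $\beta<1$, and then
$G_\sharp\ge z(1-\beta z)$. From $0<T(\alpha z)\le1-b\alpha z/\gamma$ we obtain
\begin{equation}
\label{Gflat}
G_\flat(z)\ge z\,S\Big(-\frac{b\alpha z}\gamma\Big)
\ge z\max\Big\{1-\frac{3b\alpha}{2\gamma}z,\ \frac14\Big\}.
\end{equation}
Finally, with $w=\alpha^2z^2/\gamma\in(0,1)$, we have
$T(\pm\alpha z)=1-w\mp\sqrt{\tau w}$. Therefore
\begin{align}
G_\flat-G_\sharp&=\frac\gamma{2b\alpha}
\big(1-(1-w)^4-6\tau w(1-w)^2-\tau^2w^2\big),\label{diff}\\
G_\flat+G_\sharp&=2z\,(1-w)\big((1-w)^2+\tau w\big).\label{sum}
\end{align}
The bracket in \eqref{diff} decreases with $\tau$, and equals $w^2(14/9-w^2)$ for
$\tau=2/3$. Hence
\begin{equation}
\label{order}
G_\flat\ge G_\sharp\quad\text{and}\quad\Lambda_*=\Lambda[G_\sharp]
\qquad\text{if }\gamma\le\gamma_0 .
\end{equation}
The remaining assertions of Theorem \ref{continuous} now follow from Lemma
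\ref{bounds}(a), with \eqref{defPhi}, \eqref{Gflat} and \eqref{order}. For
$\gamma<2$, the last inequality of Lemma \ref{bounds} also shows that
\begin{equation}
\label{blowup}
\Lambda_*\to+\infty\qquad\text{as $\alpha$ increases to $b$}.
\end{equation}

\section{Exact regularity of shock profiles}
\label{sec:reg}

In this section $\lambda\ge\Lambda_*$. The function $y$ is analytic away from
$\xi=0$. The two halves of the profile are orbits of the single system
\begin{equation}
\label{node}
\frac{dy}{d\eta}=-\lambda g(y)-N,\qquad \frac{dN}{d\eta}=r(y),
\end{equation}
and both tend to the origin as $\eta\to+\infty$. The origin is a node, with a
\emph{slow} direction $N=-\mu_2y$ for the eigenvalue $-\mu_1$, and a \emph{fast}
direction $N=-\mu_1y$ for the eigenvalue $-\mu_2$.

Together with the origin, the two orbits form a curve $\Gamma$, which is a graph
$y=Y(N)$. As $N'=(1-Y(N)^2)/2$ does not vanish, $y$ is $C^s$ ($s\ge1$), or
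analytic, if and only if $Y$ is. Neither eigendirection is parallel to an axis.
So this holds if and only if $\Gamma$ is a $C^s$, or analytic, curve. The latter
property does not depend on the choice of analytic coordinates.

We use the Poincar\'e--Dulac theorem in the following form, see \cite{Bru} and
\cite[Sections 24 and 36]{Arn}. Let a planar analytic vector field depend
analytically on a parameter $t$, with a zero at the origin whose eigenvalues are
$-\mu_2<-\mu_1<0$. Put $k=\nu(t_0)$ if $\nu(t_0)=\mu_2(t_0)/\mu_1(t_0)$ is an
integer, and $k=2$ otherwise. For $t$ near $t_0$, there are local coordinates
$(X,Z)$, analytic jointly with $t$, in which the system reads
\begin{equation}
\label{normal}
\frac{dX}{d\eta}=-\mu_1X,\qquad \frac{dZ}{d\eta}=-\mu_2Z+L(t)X^k .
\end{equation}
The function $L$ is analytic, and $L\equiv0$ if $\nu(t_0)$ is not an integer. A
node with $\mu_1=\mu_2$ has no resonance, and is analytically linearizable.

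\subsection{Proof of Theorem \ref{regularity}}

\noindent\underline{Step 1}: $\lambda>\Lambda_*$. By Proposition \ref{half}(c),
both orbits are tangent to the slow direction. They arrive from opposite sides,
so $X$ is positive on one and negative on the other. By \eqref{normal}, there are
constants $A_\pm$ such that $\Gamma$ is given, for $\pm X>0$, by
\[
Z=A_\pm|X|^\nu\quad\text{if $\nu$ is not an integer},\qquad
Z=X^\nu\Big(A_\pm-\frac L{\mu_1}\log|X|\Big)\quad\text{if it is}.
\]
The first function is $C^\nu$, and is no smoother unless $A_+=A_-=0$. The second
is $C^s$ for all $s<\nu$, and is $C^\nu$ only if $L=0$ and $A_+=A_-$. In these
special cases $\Gamma$ is analytic. This proves (i).

\medskip
\noindent\underline{Step 2}: $\lambda=\Lambda_*$. If $\lambda>\sqrt2$, at least
one orbit is tangent to the fast direction. If the other is slow, $\Gamma$ has a
corner. If both are fast, $\Gamma$ is the analytic curve $X=0$.

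If $\lambda=\sqrt2$, the node is conjugate to $dX/d\eta=-\mu_1X+Z$,
$dZ/d\eta=-\mu_1Z$. Either both orbits lie on $Z=0$, and $\Gamma$ is analytic, or
one of them has the form $X=Z(A-\mu_1^{-1}\log|Z|)$. On such an orbit $Z/X$ tends
to $0$ only logarithmically, so $\Gamma$ is $C^s$ for no $s>1$. This proves (ii).

\medskip
\noindent\underline{Step 3}: $C^2$ profiles. Since $\nu>2$ means $\lambda>3/2$,
the condition in (iii) is sufficient by (i). Suppose conversely that the profile
is $C^2$. Then $\Gamma$ is a graph $N=-W(y)$, with $(\lambda g-W)W'=r$ and
\[
W(y)=\mu'y+W_2\,y^2+o(y^2),\qquad \{\mu,\mu'\}=\{\mu_1,\mu_2\}.
\]
By \eqref{defPhi}, $g(y)=y+g_2y^2+\cdots$ with $g_2=\beta(1-3\tau/2)$. The terms
of order $y^2$ in the equation for $W$ give
\begin{equation}
\label{second}
(\mu'-2\mu)\,W_2=\lambda\mu'g_2 .
\end{equation}
Now let $\gamma<\gamma_0$, so that $g_2>0$. By \eqref{order}, $U_\sharp$ is a
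barrier for $G_\flat$. Hence
\[
0\le U_\flat(z)-U_\sharp(z)=W(z)+W(-z)=2W_2z^2+o(z^2).
\]
So $W_2\ge0$, and \eqref{second} forces $\mu'>2\mu$. This means that $\nu>2$ and
$U_\flat'(0)=U_\sharp'(0)=\mu_2$. Proposition \ref{half}(c) then gives
$\lambda>\Lambda_*$, and (iii) is proved. \qed

\subsection{Proof of Theorem \ref{analytic}}

We treat (i) and (ii) together. In case (i), we may assume $\Lambda_*<\infty$; the
parameter is $t=\lambda$ and $I=(\Lambda_*,\infty)$. In case (ii), $t=\alpha$ and
$I$ is a connected component of $\{\lambda>\Lambda_*\}$. In both cases $I$ has an
endpoint $t_*$ at which $\lambda=\Lambda_*$; in case (ii) this follows from
\eqref{blowup}.

\medskip
\noindent\underline{Step 1}: a dichotomy. Let $t_0\in I$, or let $t_0=t_*$ if
$\nu(t_*)>1$. Fix a small $z_0>0$. For $t$ near $t_0$, let $(X_\flat,Z_\flat)$ and
$(X_\sharp,Z_\sharp)$ be the coordinates \eqref{normal} of the points
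$(z_0,-U_\flat(z_0))$ and $(-z_0,U_\sharp(z_0))$. They are analytic in $t$. The
curve $Z=AX^k$ is invariant when $(\mu_2-k\mu_1)A=L$. Solving \eqref{normal} as
before, we see that for $t\in I$ the profile is analytic if and only if both
orbits lie on one such curve, that is,
\begin{equation}
\label{match}
Z_\flat X_\sharp^k=Z_\sharp X_\flat^k,\qquad
(\mu_2-k\mu_1)Z_i=LX_i^k\quad(i=\flat,\sharp).
\end{equation}
These equations are analytic in $t$. As $I$ is connected, the set of parameters
with an analytic profile either has no accumulation point in $I$, or is all of
$I$. We assume the latter and derive a contradiction.

\medskip
\noindent\underline{Step 2}: $\nu(t_*)>1$. The equations \eqref{match} then hold
identically near $t_*$. At $t_*$ one of the orbits is fast, so $X_i(t_*)=0$ and
$Z_i(t_*)\ne0$ for some $i$.

In case (i), $LX_i^k$ vanishes at $t_*$ to order at least two. But
$(\mu_2-k\mu_1)Z_i$ vanishes to order at most one, since $\mu_2-k\mu_1$ has a
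positive derivative in $\lambda$. This is a contradiction.

In case (ii), the first equation of \eqref{match} shows that both orbits are fast
at $t_*$. The profile is then analytic with $\lambda=\Lambda_*$, which contradicts
Theorem \ref{regularity}(iii).

\medskip
\noindent\underline{Step 3}: $\nu(t_*)=1$. Then $I$ contains parameters with
$\lambda<3/2$. If $\gamma<\gamma_0$, this again contradicts Theorem
\ref{regularity}(iii). Otherwise we are in case (i), and $I=(\sqrt2,\infty)$. If
$\gamma>\gamma_0$, then $g_2\ne0$, and \eqref{second} fails for $\nu=2$. If
$\gamma=\gamma_0$, take $\nu=4$. Then $g_2=W_2=0$, and the terms of order $y^4$ in
the equation for $W$ give $(\mu_2-4\mu_1)W_4=\lambda\mu_2g_4$, where $W_4$ and
$g_4$ are the coefficients of $y^4$. The left side is zero, whereas $g_4\neq0$ by
\eqref{diff}. This proves (i) and (ii).

\medskip
\noindent\underline{Step 4}: existence of analytic profiles. Fix $\alpha\in(0,1)$.
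For $\gamma=\gamma_0$ we have $G_\flat\ge G_\sharp$. For $\gamma=5/2$ we have
$\tau=0.9$ and $w\le0.4$, and the bracket in \eqref{diff} equals
$-w(1.4-3.99w+1.4w^2+w^3)$. The cubic factor decreases on $[0,0.4]$ to the value
$0.092$, so $G_\flat\le G_\sharp$. By continuity,
$\Lambda[G_\flat]=\Lambda[G_\sharp]=\Lambda_*<\infty$ for some
$\gamma\in[\gamma_0,5/2]$.

The right side of \eqref{sum} increases with $\gamma$, because
$\tau w=(b/\gamma)^2\alpha^2z^2$. Thus $(G_\flat+G_\sharp)/2\le zH(\alpha z)$,
where
\[
H(x)=1-0.84\,x^2+0.336\,x^4-0.064\,x^6 .
\]
Formula \eqref{defJ} gives $J[zH(z)]<1.11<8/(5\sqrt2)$. By Lemma \ref{bounds}(b),
applied to both $G_\flat$ and $G_\sharp$, we get $\Lambda_*>\sqrt2$ when $\alpha$
is close to $1$. Choose the upstream state so that $\lambda=\Lambda_*$. Both
orbits are then fast, and the profile is analytic. \qed

\section{Dependence on the strength of the shock}
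\label{sec:mach}

We now fix the upstream state, and hence $B$. Set
\[
B_0(\alpha)=m(\alpha)\,\Lambda_*,\qquad
B_2(\alpha)=m(\alpha)\max\{\Lambda_*,3/2\}.
\]
The profile is continuous if and only if $B\ge B_0(\alpha)$. For
$\gamma<\gamma_0$, it is $C^2$ if and only if $B>B_2(\alpha)$. We must therefore
decide when these functions are increasing.

For $\gamma<2$, \eqref{defPhi} and \eqref{order} show that $\Lambda_*$ is a
function $\Lambda(\beta,\tau)$, which is infinite for $\beta\ge1$. From
\eqref{param},
\begin{equation}
\label{defell}
\frac{\alpha\,m'(\alpha)}{m(\alpha)}=1-\ell,\qquad
\ell=\frac{b\beta\,(5b-2+12b\beta)}{2(1-b\beta)(1+b+b\beta)} .
\end{equation}
At fixed $\beta$, the quantity $\ell$ increases with $b$ wherever it is positive.
The following facts are checked in Appendix \ref{app}.

\begin{lemm}
\label{elem}
Let $0<b<1$.
\begin{itemize}
\item[(a)] On $[0,1]$, $\Phi(s)$ is decreasing in $s$ and nondecreasing in $\tau$.
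Hence $\Lambda(\beta,\tau)$ is nondecreasing in $\beta$ and nonincreasing in
$\tau$.
\item[(b)] If $b\le0.68$, then $(\Phi(s)-1)/s$ and $-\Phi'(s)/s$ are nonincreasing
on $(0,1)$.
\item[(c)] If $b\le0.68$, then $2\ell\,\Phi(\beta)<1$ for $0<\beta<1$.
\item[(d)] $\Lambda(3/5,4/15)>3/2$, and $\Lambda(0.59,\tau)\le3/2$ for
$\tau\ge0.275$.
\end{itemize}
\end{lemm}

The factor $m$ decreases for strong shocks, so we need a lower bound on the growth
of $\Lambda$. This is the purpose of the next result.

\begin{prop}
\label{mono}
If $b\le0.68$, then $B_0$ is strictly increasing on $(0,b)$.
\end{prop}

\begin{proof}
We omit $\tau$ from the notation. Let $0<\beta<1$ and $\lambda=\Lambda(\beta)$.
Let $U=U_\sharp$ at this level, and $A=U(1)=\lambda\Phi(\beta)$.

\medskip
\noindent\underline{Step 1}: there is a barrier $V\le Az$. The function $Az$
satisfies \eqref{barrier} at $z$ if and only if
\[
\frac{\Phi(\beta z)-\Phi(\beta)}{1-z^2}\ge\frac1{2A\lambda}.
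\]
The left side is the mean value over $[z^2,1]$ of the function
$x\mapsto-\frac{d}{dx}\Phi(\beta\sqrt x)$, which is nonincreasing by Lemma
\ref{elem}(b). So there is $z_2\in[0,1]$ such that $Az$ satisfies \eqref{barrier}
on $(0,z_2)$, and the reverse inequality on $(z_2,1)$. By (C2), $U\le Az$ on
$[z_2,1]$. It follows that $V=\min\{U,Az\}$ is a barrier.

\medskip
\noindent\underline{Step 2}: a barrier for a weaker shock. Let $0<\beta'<\beta$,
and define $\omega>1$ by $(\omega^2-1)\Phi(\beta)=\beta/\beta'-1$. Then
\begin{align*}
\omega V+\frac r{\omega V'}
&=\frac1\omega\Big(V+\frac r{V'}+(\omega^2-1)V\Big)\\
&\le\frac{\lambda z}\omega\Big(\Phi(\beta z)+\frac\beta{\beta'}-1\Big)
\le\frac{\lambda\beta}{\omega\beta'}\,z\,\Phi(\beta'z),
\end{align*}
where the last inequality uses the monotonicity of $(\Phi(s)-1)/s$. Thus
\[
\beta\Lambda(\beta)\ge\omega\,\beta'\Lambda(\beta').
\]
Let $\beta'$ tend to $\beta$, and use \eqref{defell}. The lower left Dini
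derivative of $\log B_0$ with respect to $\log\beta$ is at least
$1/(2\Phi(\beta))-\ell$. This is positive by Lemma \ref{elem}(c). Since $B_0$ is
continuous, it is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
\underline{Step 1}: definition of $\gamma_c$. Let $0<b<1$. The equation $\ell=1$
reads
\[
14b^2\beta^2+(7b-2)b\beta-2(1+b)=0 ,
\]
and has one positive root $\beta_c(b)$. The function $m$ is strictly increasing
for $\beta<\beta_c$ and strictly decreasing for $\beta>\beta_c$. By the
monotonicity of $\ell$, $\min\{\beta_c,1\}$ is nonincreasing in $b$. Substitution
shows that $3/5<\beta_c(2/3)<1$ and $\beta_c(0.68)<0.59$. Put
\[
h(b)=\Lambda\big(\beta_c(b),\,b^2/(1+b)\big)\in[\sqrt2,+\infty].
\]
By Lemma \ref{elem}(a), $h$ is nonincreasing. It is finite and continuous on
$[2/3,1)$. We distinguish two cases.
\begin{itemize}
\item If $b\le0.68$ and $h(b)\ge3/2$, then $B_2$ is strictly increasing on
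$(0,b)$. Indeed, for $\beta\le\beta_c$, $m$ increases strictly and $\Lambda$ does
not decrease. For $\beta\ge\beta_c$ we have $B_2=B_0$, and Proposition \ref{mono}
applies.
\item If $h(b)<3/2$, then $B_2=3m/2$ near $\beta_c$. So $B_2$ is strictly
decreasing just to the right of $\beta_c$.
\end{itemize}
By Lemma \ref{elem}(d), $h(2/3)>3/2$. For $b=0.68$ we have $\tau>0.275$, and the
same lemma gives $B_2=3m/2$ for $\beta\le0.59$. Since $\beta_c<0.59$, $B_2$ is not
increasing, and therefore $h(0.68)<3/2$. Consequently
\[
\gamma_c=1+\max\{b\in(0,1)\ :\ h(b)\ge3/2\}
\]
is well defined, and lies in $(5/3,\,1.68)$.

\medskip
\noindent\underline{Step 2}: $\gamma<2$. If $\gamma\le\gamma_c$, the functions
$B_0\le B_2$ are continuous and strictly increasing on $(0,b)$. They tend to $0$
as $\alpha\to0$, and to $+\infty$ as $\alpha\to b$ by \eqref{blowup}. They are
infinite for $\alpha\ge b$. This proves (i). If $\gamma_c<\gamma<2$, there are
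$\alpha<\alpha'$ with $B_2(\alpha')<B_2(\alpha)$. Any $B$ between these two values
gives (ii).

\medskip
\noindent\underline{Step 3}: $\gamma\ge2$. Now $\beta\le\alpha$. Lemma
\ref{bounds}(a), \eqref{defPhi} and \eqref{Gflat} give
$\Lambda[G_\sharp]\le C(1-\alpha)^{-1/2}$ and $\Lambda[G_\flat]\le4\sqrt2$. Hence
\[
m(\alpha)\max\Big\{\Lambda_*,\frac{k+1}{\sqrt{2k}}\Big\}
\le C_k\,\alpha\,(1-\alpha)^2\qquad(0<\alpha<1).
\]
By Theorem \ref{regularity}(i), the profile is $C^k$ whenever $B$ exceeds the
right side. This proves (iii). If $B<\sqrt2\,m(1/2)$, the shock with $\alpha=1/2$
has a discontinuous profile, so (ii) holds for $\gamma\ge2$ as well.
\end{proof}

\appendix
\section{Proof of Lemma \ref{elem}}
\label{app}

All finite decimals below are exact. We write $t=\tau s(1-s)$. Note that
$\tau<1/2$ for $b<1$, and $\tau<0.2753$ for $b\le0.68$. By \eqref{defPhi},
\begin{equation}
\label{expand}
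\Phi(s)=(1-s)+\frac{3\tau}2s(1-s)^2+\tau^2s^2(1-s)^3+\frac{\tau^3}4s^3(1-s)^4 .
\end{equation}

\medskip
\noindent(a) Monotonicity in $\tau$ is clear. Since $0<S'\le\frac32S$ for
$t\ge0$,
\[
\Phi'=-S(t)+\tau(1-s)(1-2s)S'(t)\le-\big(1-\tfrac32\tau\big)S(t)<0 .
\]

\medskip
\noindent(b) Using $t\le s\le1$, we find
\[
\Phi-s\Phi'=S(t)-(1-2s)\,tS'(t)\ge1-t^2-\tfrac12t^3+3st\ge1 .
\]
So $(\Phi-1)/s$ is nonincreasing. Next, \eqref{expand} gives
\begin{align*}
s\Phi''-\Phi'={}&1+\frac{3\tau}2(3s^2-1)-3\tau^2s^2(1-s)(3-5s)\\
&+\frac{\tau^3}4s^2(1-s)^2(3-26s+35s^2)
\ \ge\ 1-\frac{3\tau}2-\frac{4\tau^2}3-\frac{\tau^3}{32}>0 .
\end{align*}
So $-\Phi'/s$ is decreasing.

\medskip
\noindent(c) We may assume that $\ell>0$, and then that $b=0.68$. In that case
$S(t)\le S(\tau/4)<1/0.902$, and
\[
2\ell\,(1-\beta)=\frac{595\beta+2873\beta^2-3468\beta^3}
{1050-289\beta-289\beta^2}.
\]
This fraction is at most $0.902$ if the polynomial
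\[
D(\beta)=3468\beta^3-3133.678\beta^2-855.678\beta+947.1
\]
is nonnegative on $[0,1]$. Now
$D(\beta)-(\beta-0.717)^2(3468\beta+1839.434)$ is an affine function of $\beta$.
It is larger than $1.4$ at $\beta=0$, and larger than $0.6$ at $\beta=1$. This
proves (c).

\medskip
\noindent(d) Let $\tau=4/15$ and $s=3z/5$. By \eqref{expand},
\[
\Phi\le(1-s)+\frac25s(1-s)^2+\frac{16}{225}\cdot\frac{61}{60}\,s^2(1-s)^3 .
\]
Formula \eqref{defJ} gives
\[
J[z(1-s)]=\frac{76}{75},\qquad J[zs(1-s)^2]=\frac{16}{125},\qquad
J[zs^2(1-s)^3]<\frac1{40}.
\]
Hence $J[G_\sharp]<1.0664<16/15$, and Lemma \ref{bounds}(b) yields
$\Lambda(3/5,4/15)>3/2$.

Finally, let $\tau\ge0.275$ and $\beta=0.59$. The first two terms of
\eqref{expand} show that
\[
\tfrac32\,\Phi(\beta z)\ge1.5-0.52\,z-0.432\,z^2+0.127\,z^3 .
\]
For $V=0.5\,z+0.175\,z^2$, it follows that
\[
\big(\tfrac32G_\sharp-V\big)V'-r\ge
z^2(1-z)\big(0.0025+0.04325\,z-0.04445\,z^2\big).
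\]
The last factor is concave, and positive at $0$ and at $1$. So $V$ is a barrier at
level $3/2$. \qed

\end{document}
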